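# Necessity of the sum rule for Dirac solitons in networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonlinear Dirac (Gross–Neveu) equation on metric graphs. Sabirov, Babajanov, Matrasulov and Kevrekidis conjectured that a travelling soliton can split at a vertex into pure solitary waves only if the nonlinearity coefficients obey a sum rule. We prove this, with asymptotics understood in the uniform norm, for all frequencies, velocities and vertex weights, on star graphs and on trees. We also treat data modified arbitrarily near the vertex and, for the standard weights, a soliton arriving from infinity. In these two cases the remainder is assumed to be $O(|t|^{-p})$ for some $p>1/2$. The main tool is a vanishing theorem which implies that a soliton cannot change its velocity at the vertex without radiating. No smallness, integrability or stability assumption is made.

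## 1. Introduction

Nonlinear wave equations on metric graphs model transport in branched waveguides, Josephson junctions and condensate traps. A basic question is when a soliton can cross a branching point intact. For the nonlinear Schrödinger (NLS) equation [1] and the sine-Gordon equation [2], this happens if the coefficients on the bonds satisfy a sum rule. For the nonlinear Dirac equation, Sabirov, Babajanov, Matrasulov and Kevrekidis [3] found the rule

$$
\frac1{g_1^2}=\sum_{j=2}^N\frac1{g_j^2}\tag{1}
$$

on the Y-junction, $N=3$. From their simulations they conjectured the converse: travelling-wave data can evolve into a superposition of solitary waves on the outgoing bonds only if (1) holds.

Related work explains why such rules are sufficient. They reduce the NLS equation on a star to the equation on a line [4]. They also turn the vertex conditions into transparent boundary conditions, both for NLS [5] and for the linear Dirac equation [6]. Rigorous results on reflection at a vertex concern fast [7] or slow [8] NLS solitons, while those on the time-dependent nonlinear Dirac equation concern well-posedness [9, 10]. To our knowledge the conjecture has remained open. On the line, nonexistence of pure outgoing solitons has been proved for other equations by Martel and Merle [11] and by Muñoz [12]. Those proofs are perturbative and rely on energy-based stability, which the indefinite Dirac energy does not provide.

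Here we prove the conjecture in three forms.

- For the exact travelling-wave data of [3], uniform convergence to any finite superposition of solitary waves forces (1). No rate of convergence is needed.
- The same holds after an arbitrary modification of the data on a bounded set, if the remainder is bounded in $H^1$ and uniformly $O(t^{-p})$ with $p>1/2$.
- For the vertex weights used in [3], a solution that is a pure soliton as $t\to-\infty$ and one pure soliton per outgoing bond as $t\to+\infty$ exists if and only if (1) holds. Here "pure" means that the remainder tends to zero in $H^1$ and is uniformly $O(|t|^{-p})$.

The first form has an elementary proof, based on a discontinuity emitted by the vertex. The other two show that the obstruction does not depend on that discontinuity. They rest on a vanishing theorem in space-time sectors wider than a half-plane. Its proof adapts the splitting by velocities due to Enss [13] and the method of dividing by the symbol used in Rellich-type theorems [14, 15].

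Section 2 formulates the problem. Section 3 contains the results for star graphs and Section 4 those for trees. Section 5 lists what remains open. The vanishing theorem is proved in the Appendix.

## 2. Vertex conditions, conservation laws and solitons

The star graph has bonds $b_1=(-\infty,0]$ and $b_j=[0,\infty)$, $2\le j\le N$. On $b_j$ the spinor $\Psi_j=(\phi_j,\chi_j)^T$ satisfies

$$
\mathcal D\Psi_j=ig_j^2S(\Psi_j)\sigma_3\Psi_j,\qquad \mathcal D=\partial_t+iH,\qquad H=-i\sigma_1\partial_x+m\sigma_3 .\tag{2}
$$

Here $m,g_j>0$, $S=|\phi|^2-|\chi|^2$, and $\sigma_1,\sigma_3$ are Pauli matrices. At $x=0$ we impose the conditions of [3], with nonzero real weights $\alpha_j$:

$$
\alpha_1\phi_1=\sum_{j\ge2}\alpha_j\phi_j,\qquad \frac{\chi_1}{\alpha_1}=\dots=\frac{\chi_N}{\alpha_N}.\tag{3}
$$

Norms are taken bond by bond. An *$H^1$ solution* is a solution in $C_tH^1\cap C^1_tL^2$. Since (3) makes $H$ symmetric, such solutions conserve charge and energy,

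$$
Q=\sum_j\int_{b_j}|\Psi_j|^2dx,\qquad E=\sum_j\int_{b_j}\Big[\operatorname{Re}(\Psi_j^\dagger H\Psi_j)-\tfrac12g_j^2S(\Psi_j)^2\Big]dx .
$$

In the variables $u=\phi+\chi$, $w=\phi-\chi$ we have $S=\operatorname{Re}(u\bar w)$, and (2) becomes

$$
(\partial_t+\partial_x)u=-i(m-g_j^2S)w,\qquad(\partial_t-\partial_x)w=-i(m-g_j^2S)u .\tag{4}
$$

Conditions (3) express the components leaving the vertex through those entering it:

$$
w_1=u_1-2\alpha_1q,\qquad u_j=w_j+2\alpha_jq\ \ (j\ge2),\qquad q=\frac{\alpha_1u_1-\sum_{j\ge2}\alpha_jw_j}{\sum_{j\ge1}\alpha_j^2}.\tag{5}
$$

Consider data that are smooth and exponentially decaying on each bond but need not satisfy (3). Picard iteration along the characteristics of (4), (5) gives a unique local piecewise continuous solution. Its component $u$ can jump only across right-moving null lines issuing from the vertex, and $w$ only across left-moving ones.

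This solution is global, by the argument of Huh [16]. Indeed, (4) gives $(\partial_t+\partial_x)|u|^2+(\partial_t-\partial_x)|w|^2=0$. So $Q$ is conserved, and $\int|w|^2dt$ along a right-moving null segment is the charge crossing it, which is at most $Q$. Since $|(\partial_t+\partial_x)u|\le m|w|+g_j^2|w|^2|u|$, Gronwall's inequality bounds $u$ on finite time intervals. The bound for $w$ is symmetric. All of this also applies to finite trees.

By (4), the difference of two bounded solutions on a bond obeys linear differential inequalities along the characteristics. Gronwall's inequality in $t$ shows that signals travel with speed at most 1. Gronwall's inequality in $x-ct$, with $|c|<1$, gives sideways uniqueness:

**(U)** If two $H^1$ solutions of (2) on a bond agree on a segment of a line $x-ct=\text{const}$, they agree at every point of the bond whose two null lines both meet that segment.

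The solitons of (2) with $g=1$ are as follows [3]. For $0<\omega<m$ put $\beta=\sqrt{m^2-\omega^2}$ and

$$
A(x)=\frac{\beta\sqrt{2(m+\omega)}\cosh\beta x}{m+\omega\cosh2\beta x},\qquad B(x)=\frac{\beta\sqrt{2(m-\omega)}\sinh\beta x}{m+\omega\cosh2\beta x}.
$$

With $v=\tanh\eta$, $\gamma=\cosh\eta$ and $x'=\gamma(x-vt)$,

$$
\Phi_{\omega,v}(t,x)=e^{-i\omega\gamma(t-vx)}\begin{pmatrix}\cosh\frac\eta2\,A(x')+i\sinh\frac\eta2\,B(x')\\[2pt] \sinh\frac\eta2\,A(x')+i\cosh\frac\eta2\,B(x')\end{pmatrix}.\tag{6}
$$

For $v\ne0$ neither component has a zero. Moreover $\operatorname{Im}(\bar\phi\chi)=AB$ vanishes only at the centre.

A *solitary wave* on $b_j$ is a function $g_j^{-1}e^{i\varphi}\Phi_{\omega,v}(t,x-x_0)$. The charge and energy densities of (6) are $\gamma(A^2+B^2)$ and $\gamma^2m(A^2-B^2)$. Hence a solitary wave with coefficient $g$ has, on the whole line,

$$
Q=\frac{2\sinh\theta}{g^2},\qquad E=\frac{2m\gamma\,\theta}{g^2},\qquad\text{where }\cosh\theta=\frac m\omega .\tag{7}
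$$

Fix $\Phi(t,x)=\Phi_{\omega,v}(t,x-x_0)$ with $0<v<1$. Since its components do not vanish, the functions $\Psi_j=\Phi/g_j$ satisfy (3) at one time, or equivalently at all times, exactly when

$$
\alpha_1g_1=\dots=\alpha_Ng_N\quad\text{and (1) holds.}\tag{8}
$$

## 3. Vertex transmission and the sum rule

We first state the vanishing theorem. Let $\nu>0$ and $|c|+4\nu<1$, and put

$$
\xi=x-ct,\qquad\Sigma=\{(t,x):\xi>-4\nu|t|\},\qquad\Sigma_t=\{x:(t,x)\in\Sigma\}.
$$

The sector $\Sigma$ is wider than a half-plane. For a function $Z$ on $\Sigma$ write $Z^\sharp(t,x)=|Z(t,x)|+|Z(t,|x|)|$. The second term will account for reflection at the vertex. We also write $\langle t\rangle=1+|t|$.

**Proposition.** *Let $Z:\Sigma\to\mathbb C^2$ be continuous. Suppose that, for some $p>1/2$ and $\delta>0$,*

$$
\sup_t\|Z(t)\|_{H^1(\Sigma_t)}<\infty,\qquad\lim_{|t|\to\infty}\|Z(t)\|_{L^2(\Sigma_t)}=0,\qquad|Z|\le C\langle t\rangle^{-p},\tag{9}
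$$

*and that the distribution $\mathcal DZ$ is a function with*

$$
|\mathcal DZ|\le C\big[(Z^\sharp)^2+e^{-\delta(|t|+|x|)}\big]Z^\sharp .\tag{10}
$$

*Then $Z=0$ for $\xi\ge1$.*

A *remainder* $\mathcal R$ of a solution is what is left after subtracting, on each bond, a finite and possibly empty sum of solitary waves. Their parameters are arbitrary, and reflected solitary waves on $b_1$ are allowed.

**Theorem 1.** *For any $N\ge2$, any nonzero real weights, and any $0<\omega<m$, $0<v<1$ and $x_0$, the following are equivalent.*

*(a) The constraints (8) hold.*

*(b) The solution with data $\Psi_j(0,x)=\Phi(0,x)/g_j$ has a remainder with $\|\mathcal R(t)\|_\infty\to0$ as $t\to+\infty$.*

*(c) Some $H^1$ solution on $t\ge0$, with $\Psi_j(0,x)=\Phi(0,x)/g_j$ for all large $|x|$, has a remainder that is bounded in $H^1$ and satisfies $\|\mathcal R(t)\|_\infty=O(t^{-p})$ for some $p>1/2$.*

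The implication (b)⇒(a) is the conjecture of [3], and it determines the weights as well. The exponent $1/2$ in (c) is the decay rate of free Dirac waves. Thus (c) asks that the remainder be smaller than radiation by an arbitrarily small power of $t$.

*Proof.* If (a) holds, $\Phi/g_j$ is an exact solution, and it decays exponentially on $b_1$. This gives (b) and (c).

*(b)⇒(a).* For $|x|>t$ the solution equals $\Phi/g_j$. For $j\ge2$, let $d_j(t)$ be the jump of $u_j$ across $x=t$. Let $d_1(t)$ be the jump of $w_1$ across $x=-t$. Write $\Phi(0,0)=(\phi_0,\chi_0)^T$, and let $q_0$ be the value of $q$ on the initial data. By (5),

$$
|d_j(0)|=2\,|\alpha_jq_0-\chi_0/g_j| .
$$

On the line $x=t$ the component $w_j$ is continuous and equals that of $\Phi/g_j$. Subtracting the equations (4) for the two one-sided limits of $u_j$ gives

$$
\dot d_j=ig_j^2\operatorname{Re}(d_j\bar w_j)\,w_j .\tag{11}
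$$

The integral of $g_j^2|w_j|^2$ along this line is at most $2\beta/\omega$, the charge of $\Phi$. Hence $|d_j(t)|\ge e^{-2\beta/\omega}|d_j(0)|$, and likewise for $d_1$. Every solitary wave tends to zero along $|x|=t$, so

$$
\liminf_{t\to+\infty}\|\mathcal R_j(t)\|_\infty\ge\sqrt2\,e^{-2\beta/\omega}\,|\alpha_jq_0-\chi_0/g_j| .
$$

Under (b), all $d_j(0)$ therefore vanish. The data then satisfy (5), hence (3), hence (8).

*(c)⇒(a).* Suppose the data equal $\Phi/g_j$ for $|x|\ge L$. Choose $c$ and $\nu$ so that $c+4\nu<1$ and $c-4\nu$ exceeds $v$ and the speeds of all subtracted waves. For $j\ge2$ define, on $\Sigma$,

$$
Z(t,x)=(\Psi_j-\Phi/g_j)(t,x+L)\quad(t\ge0),\qquad Z(t,x)=0\quad(t<0).
$$

Since $Z(0,x)=0$ for $x>0$, the function $Z$ is continuous and $\mathcal DZ$ has no singular part at $t=0$.

In $\Sigma\cap\{t\ge0\}$, both $\Phi$ and the subtracted waves are $O(e^{-\delta(t+x)})$, and $|\mathcal DZ|\le C(|Z|^2+|\Phi|^2)|Z|$. This gives (10) and the first and third conditions in (9). Finite propagation speed gives $Z=0$ for $x>t$, so $\|Z(t)\|_{L^2(\Sigma_t)}=O(t^{1/2-p})$.

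The Proposition yields $\Psi_j=\Phi/g_j$ for $t\ge0$ and $x\ge ct+L+1$. By (U),

$$
\Psi_j(t,0)=\Phi(t,0)/g_j\qquad\text{for }t>L+1 .
$$

The symmetry $\Psi(t,x)\mapsto\sigma_3\Psi(t,-x)$ of (2) gives the same conclusion for $j=1$. So the functions $\Phi/g_j$ satisfy (3) at large times, and (8) follows. ∎

One might instead cut off the soliton's tails on the outgoing bonds. The last argument, with $0$ in place of $\Phi/g_j$ for $j\ge2$, would then give $\chi_j(t,0)=0\ne\chi_1(t,0)$, contradicting (3). Such data never have the decay in (c), even when (8) holds.

To avoid prescribing any tails, we now let the soliton arrive from infinity. The weights in [3] are $\alpha_j=1/g_j$ for $j\ge2$. The first weight is $\alpha_1=1/g_1$ in the analysis there, and $\alpha_1=g_1\sum_{j\ge2}g_j^{-2}$ in the simulations. The next theorem covers both choices.

**Theorem 2.** *Suppose that $|\alpha_j|g_j$ is the same for all $j\ge2$, with $\alpha_1\neq0$ arbitrary. Let $\Psi$ be an $H^1$ solution for $t\in\mathbb R$ with the following asymptotics:*

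- *as $t\to-\infty$, one solitary wave on $b_1$, with frequency $\omega$ and velocity $v>0$, and none on the other bonds;*
- *as $t\to+\infty$, none on $b_1$, and at most one on each $b_j$, $j\ge2$, with frequency $\omega_j$ and velocity $v_j>0$.*

*Assume that in both limits the remainder satisfies*

$$
\|\mathcal R(t)\|_{H^1}\to0,\qquad\|\mathcal R(t)\|_\infty=O(|t|^{-p})\quad\text{for some }p>1/2 .\tag{12}
$$

*Then every outgoing bond carries a wave, $v_j=v$, $\omega_j=\omega$, and the sum rule (1) holds.*

For either choice of weights in [3], (1) implies (8). For those weights, such a solution therefore exists if and only if (1) holds.

*Proof. Reduction to a line.* For $j\ge2$ the functions $f_j=\Psi_j/\alpha_j$ solve (2) with the same coefficient $\alpha_j^2g_j^2$. The second component of $f_j-f_k$ vanishes at $x=0$, so this difference carries no current through the vertex. Therefore

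$$
\frac d{dt}\|f_j-f_k\|_2^2\le C\big(\|f_j\|_\infty^2+\|f_k\|_\infty^2\big)\|f_j-f_k\|_2^2 .
$$

By (12), the coefficient is integrable at $-\infty$ and $\|f_j-f_k\|_2\to0$ there. Hence $f_j=f_k$ for all $t$.

Put $\mu=(\sum_{j\ge2}\alpha_j^2)^{1/2}/|\alpha_1|$. Define $\psi=\Psi_1$ for $x<0$ and $\psi=\mu\alpha_1f_j$ for $x>0$. Then $\psi$ solves (2) with coefficient $g_1$ on the left and $G$ on the right, where

$$
\frac1{G^2}=\sum_{j\ge2}\frac1{g_j^2},\qquad\phi(0+)=\frac{\phi(0-)}\mu,\qquad\chi(0+)=\mu\,\chi(0-).\tag{13}
$$

It has the same charge and energy as $\Psi$. Charge is conserved and the outgoing fields are proportional, so each outgoing bond carries a wave. Fix $j\ge2$. As $t\to+\infty$, $\psi$ approaches a solitary wave with coefficient $G$ and parameters $(\omega_j,v_j)$, in the sense of (12).

*The velocity cannot decrease.* Suppose $v_j<v$, and choose $c,\nu$ with $v_j<c-4\nu<c+4\nu<v$. The incoming and outgoing waves then both recede from $\Sigma$ at a linear rate. Set $Z=\psi$ for $x>0$ and

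$$
Z(t,x)=\frac{2\mu\,\psi(t,x)+(1-\mu^2)\,\sigma_3\psi(t,-x)}{1+\mu^2}\qquad\text{for }x<0 .
$$

By (13), $Z$ is continuous at $x=0$, so $\mathcal DZ$ has no singular part there. Solving this formula for $\psi(t,x)$ shows that $|\psi(t,x)|+|\psi(t,|x|)|\le CZ^\sharp(t,x)$. The operator $\mathcal D$ commutes with $\psi\mapsto\sigma_3\psi(t,-x)$, so $|\mathcal DZ|\le C(Z^\sharp)^3$. Conditions (9) follow from (12).

The Proposition gives $\psi(t,0+)=0$, and hence $\psi(t,0-)=0$, for $t\le-1/c$. By (U), $\Psi_1(t,x)=0$ whenever $t+|x|<-1/c$. Since $v<1$, this region contains the centre of the incoming wave at all sufficiently early times. This is a contradiction.

*The velocity cannot increase.* The function $\overline{\psi(-t,-x)}$ solves a problem of the same form, with $g_1$ and $G$ exchanged and $\mu$ replaced by $1/\mu$. Its incoming velocity is $v_j$ and its outgoing velocity is $v$. The previous step excludes $v<v_j$. Thus $v_j=v$.

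*The conservation laws.* By (12), the charge and energy of $\psi$ equal those of the limiting wave at either end. The two Lorentz factors agree, so (7) gives

$$
\frac{\sinh\theta}{g_1^2}=\frac{\sinh\theta_j}{G^2},\qquad\frac\theta{g_1^2}=\frac{\theta_j}{G^2}.
$$

Since $\sinh\theta/\theta$ is strictly increasing, $\theta_j=\theta$. Hence $\omega_j=\omega$ and $G=g_1$, which is (1). ∎

## 4. Extension to tree graphs

Consider a finite tree with one incoming semi-infinite bond and semi-infinite terminal bonds. Each vertex has one incoming bond and carries conditions of the form (3). Let $x$ be the signed distance from the first vertex. Take the data $\Psi_b(0,x)=\Phi(0,x)/g_b$ on every bond $b$, with $x_0<0$.

**Theorem 3.** *The solution has a remainder tending uniformly to zero on the terminal bonds if and only if (8) holds at every vertex.*

*Proof.* If (8) holds at every vertex, $\Phi/g_b$ is the solution.

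For the converse, call a bond *quiet* if the solution is continuous on the closed bond for $t\ge0$. Jumps travel along a locally finite family of null segments, each issuing from a vertex. By (11) and the flux bound of Section 2, a jump retains at least the fraction $e^{-g_b^2Q}$ of its size along the whole bond $b$. Solitary waves are continuous, so uniform decay of the remainder forces every terminal bond to be quiet.

Now take a vertex whose outgoing bonds, labelled by $j$, are all quiet. Let $b$ be its incoming bond, and let $(\phi_0,\chi_0)$ be the value of $\Phi$ at this vertex at $t=0$. By (3), the trace of $\Psi_b$ at the vertex is continuous for $t>0$. As $t\downarrow0$ it tends to $(a\phi_0,a'\chi_0)/g_b$, where

$$
a=\frac{g_b}{\alpha_b}\sum_j\frac{\alpha_j}{g_j},\qquad a'=\frac{\alpha_bg_b}{\alpha_jg_j}\quad\text{for each }j .
$$

The entering component $u_b$ tends to its initial value $(\phi_0+\chi_0)/g_b$. Hence $(a-1)\phi_0+(a'-1)\chi_0=0$. The numbers $a,a'$ are real. Also $\operatorname{Im}(\bar\phi_0\chi_0)\ne0$, because the soliton is not centred at the vertex. So $a=a'=1$, which is (8) at this vertex.

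The trace of $\Psi_b$ is now continuous for $t\ge0$ and matches the data. Any jump segment on $b$ would have an endpoint at this vertex, so $b$ is quiet. Induction towards the root completes the proof. ∎

## 5. Conclusions and open problems

The sum rule of [3] is necessary for a Dirac soliton to split into pure solitary waves. For travelling-wave data this holds on all stars and finite trees, with arbitrary weights and any number of outgoing waves. For a soliton arriving from infinity the mechanism has two parts. Absence of radiation fixes the velocity, and conservation of charge and energy then fixes the frequency and the nonlinearity coefficients.

Several questions are not settled here.

- Theorems 1(c) and 2 assume a decay rate, and convergence in $L^2$ alone is not covered by any of our results.
- Theorem 2 does not treat unequal products $|\alpha_j|g_j$ on the outgoing bonds, or several outgoing waves on one bond.
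- Graphs with cycles, and the NLS analogue of the conjecture, need further arguments.

## Appendix A. Proof of the Proposition

We show that $Z$ decays exponentially in the half-plane $\xi>0$, then that it decays faster than every exponential in $\xi$, and finally that it vanishes. Fix a smooth $\zeta_0:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$.

The first tool splits free waves on the line into slow and fast parts, with exponentially small errors.

**Lemma.** *Fix $0<c_*<1$. There is a constant $C$ with the following property. For $-c_*\le c_-<c_+\le c_*$ and $r>0$, there are operators $\Pi_{\rm s},\Pi_{\rm f}$ on $L^2(\mathbb R;\mathbb C^2)$, of norm at most 1 and with $\Pi_{\rm s}+\Pi_{\rm f}=1$, such that for all $y\in\mathbb R$*

$$
\begin{aligned}
\|1_{x>y+c_+\tau+r}\,\Pi_{\rm s}e^{-iH\tau}\,1_{x<y}\|&\le Ce^{-(c_+-c_-)r/C}\qquad(\tau\ge0),\\
\|1_{x>y+c_-\tau+r}\,\Pi_{\rm f}e^{-iH\tau}\,1_{x<y}\|&\le Ce^{-(c_+-c_-)r/C}\qquad(\tau\le0).
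\end{aligned}
$$

*Proof.* The symbol $H(k)=k\sigma_1+m\sigma_3$ has eigenvalues $\Omega(k)=\pm\sqrt{m^2+k^2}$, with projections $P(k)=\frac12(1+H(k)/\Omega(k))$. On each branch, $P$ and $\Omega''$ are holomorphic and bounded for $|\operatorname{Im}k|\le m/2$, say $|\Omega''|\le C_1$. Put $\kappa=(c_+-c_-)/C_2$, where $C_2=\max(6C_1,4/m)$.

For each branch let $I$ be the half-line $\{k\in\mathbb R:\Omega'(k)<(c_++c_-)/2\}$, and let $I'$ be its $2\kappa$-neighbourhood. Define the entire function

$$
h(k)=\sqrt{\frac r{2\pi\kappa}}\int_Ie^{-r(k-k')^2/(2\kappa)}dk' .
$$

For real $k$ and $0\le s\le\kappa$,

$$
0\le h(k)\le1,\qquad|h(k+is)|\le e^{r\kappa/2}h(k),\qquad h(k)\le e^{-2r\kappa}\ \text{ if }k\notin I' .
$$

Let $\Pi_{\rm s}$ be the Fourier multiplier $\sum hP$, summed over both branches, and let $\Pi_{\rm f}=1-\Pi_{\rm s}$. Both have norm at most 1.

After a translation, the first estimate concerns $1_{x>r}M(-i\partial_x)1_{x<0}$, where on each branch $M=hP\,e^{i\tau(c_+k-\Omega)}$. For $k\in\overline{I'}$ and $0\le s\le\kappa$ we have

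$$
\operatorname{Re}\Omega'(k+is)\le\tfrac12(c_++c_-)+3\kappa C_1\le c_+ .
$$

Hence $\operatorname{Im}\Omega(k+is)\le c_+s$, and the exponential in $M$ has modulus at most 1 there.

The frequencies $k\notin I'$ contribute at most $e^{-2r\kappa}$ to the norm. For the others, apply the operator to a function in $C_c^\infty(-\infty,0)$ and move the contour from $I'$ to $I'+i\kappa$. By Plancherel's theorem, the horizontal part has norm at most $Ce^{-r\kappa}e^{r\kappa/2}$. The vertical part, at the endpoint of $I'$, has a kernel bounded by $Ce^{-3r\kappa/2}/(x-x')$ for $x>0>x'$. Hilbert's inequality bounds its norm by $Ce^{-3r\kappa/2}$. This proves the first estimate.

The function $1-h$ is the same Gaussian integral over the complement of $I$. Near that half-line $\operatorname{Im}\Omega(k+is)\ge c_-s$, so $|e^{i\tau(c_-k-\Omega)}|\le1$ on the shifted contours when $\tau\le0$. The second estimate follows in the same way. ∎

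**Step 1: a recursive inequality.** Put

$$
Y=\zeta_0\Big(\frac{\xi+4\nu|t|}{1+\nu|t|}\Big)Z,\qquad F=\mathcal DY,
$$

extended by zero to the plane. Then $Y=Z$ for $\xi\ge1-3\nu|t|$. The gradient of the cutoff is $O(\langle t\rangle^{-1})$ and is supported on an interval of length $O(\langle t\rangle)$. By (9) and (10),

$$
\|F(t)\|_2\le C\big(\langle t\rangle^{-2p}+\langle t\rangle^{-p-1/2}\big).
$$

Thus $F\in L^1_tL^2$ and $Y\in C_tL^2$. Since $Y(t)\to0$ in $L^2$ as $t\to\pm\infty$, Duhamel's formula holds from either end. For any splitting given by the Lemma, therefore,

$$
Y(t)=\int_{-\infty}^t\Pi_{\rm s}e^{-iH(t-s)}F(s)\,ds-\int_t^\infty\Pi_{\rm f}e^{-iH(t-s)}F(s)\,ds .\tag{A1}
$$

For $\nu\le\lambda\le3\nu$ and $R\ge1$ define

$$
n(\lambda,R)=\sup_t\|Z(t)\|_{L^2(\xi>R-\lambda|t|)} .
$$

The orbit of $Y$ is precompact in $L^2$, so $n(3\nu,R)\to0$ as $R\to\infty$. Set $\vartheta=1-1/(2p)>0$. We claim that, for $\nu\le\lambda'<\lambda\le3\nu$ and $r>0$,

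$$
n(\lambda',R+r)\le C_0\Big[n(\lambda,R)^{1+\vartheta}+e^{-R/C_0}+e^{-(\lambda-\lambda')r/C_0}\Big],\tag{A2}
$$

with $C_0$ independent of $\lambda,\lambda',R,r$.

Write $n=n(\lambda,R)$ and $F=F_1+F_2$, where $F_2(s)$ is the restriction of $F(s)$ to $\xi>R-\lambda|s|$. In that region $|s|+|x|\ge R$. Also $|Z|^2\le Cn$ there, by the $H^1$ bound and the half-line inequality $\|f\|_\infty^2\le2\|f\|_2\|f'\|_2$. On any half-line $x>y$, the $L^2$ and $L^\infty$ norms of $Z^\sharp$ are at most three times those of $Z$. So (10) gives

$$
\int\|F_2(s)\|_2\,ds\le Cn\int\Big[\min\big(n,\langle s\rangle^{-2p}\big)+e^{-\delta(R+|s|)/2}\Big]ds\le C\big(n^{1+\vartheta}+e^{-\delta R/2}\big).
$$

This bounds the contribution of $F_2$ to (A1).

The function $F_1(s)$ is supported in $x\le y(s):=R+cs-\lambda|s|$. In the Lemma choose

$$
(c_-,c_+)=\begin{cases}(c-\lambda,\ c-\lambda'),&t\ge0,\\(c+\lambda',\ c+\lambda),&t<0.\end{cases}
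$$

In both cases, direct substitution gives

$$
\begin{aligned}
y(s)+c_+(t-s)&\le R+ct-\lambda'|t|\qquad(s\le t),\\
y(s)+c_-(t-s)&\le R+ct-\lambda'|t|\qquad(s\ge t).
\end{aligned}
$$

By the Lemma, the contribution of $F_1$ to (A1) on $\xi>R+r-\lambda'|t|$ has norm at most $Ce^{-(\lambda-\lambda')r/C}\|F\|_{L^1L^2}$. This proves (A2).

**Step 2: exponential decay.** Let $\varrho=1+\vartheta/2$ and $\ell=2\nu(\varrho^{1/2}-1)$. Choose $\epsilon\in(0,1)$ with $3C_0\epsilon^{\vartheta/2}\le1$. Then choose $K\ge1$ so large that

$$
n(3\nu,K)\le\epsilon,\qquad\max\big(e^{-K/C_0},e^{-\ell K/C_0}\big)\le\epsilon^{1+\vartheta}.
$$

Given an integer $J\ge1$, set $\lambda_0=3\nu$, $R_0=K\varrho^J$ and

$$
\lambda_{j+1}=\lambda_j-\ell\varrho^{(j-J)/2},\qquad R_{j+1}=R_j+K\varrho^{(j+J)/2}\qquad(0\le j<J).
$$

Then $\lambda_J\ge\nu$, and $R_J\le C\varrho^J$ with $C$ independent of $J$. Moreover $(\lambda_j-\lambda_{j+1})(R_{j+1}-R_j)=\ell K\varrho^j$.

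We have $n(\lambda_0,R_0)\le\epsilon$. If $n(\lambda_j,R_j)\le\epsilon^{\varrho^j}$, then (A2) gives

$$
n(\lambda_{j+1},R_{j+1})\le3C_0\,\epsilon^{(1+\vartheta)\varrho^j}\le\epsilon^{\varrho^{j+1}} .
$$

Hence $n(\nu,C\varrho^J)\le\epsilon^{\varrho^J}$ for every $J$, so $n(\nu,R)$ decays exponentially in $R$. Take $R=\xi+\nu|t|$ and use $|Z|^2\le Cn$. We obtain $|Z|\le Ce^{-\delta_1(\xi+|t|)}$ on $\xi>0$, for some $\delta_1>0$.

Put $X=\zeta_0(\xi)Z$, extended by zero. After decreasing $\delta_1$ if necessary, (10) gives

$$
|\mathcal DX|\le Ce^{-\delta_1\xi}X^\sharp\,1_{\xi>1}+Ce^{-\delta_1|t|}\,1_{0<\xi<1}.\tag{A3}
$$

From now on $\|\cdot\|$ is the norm of $L^2(\mathbb R^2)$. Replacing $x$ by $|x|$ does not decrease $\xi$, so

$$
\|e^{a\xi+bt}X^\sharp\|\le3\|e^{a\xi+bt}X\|\qquad(a\ge0).\tag{A4}
$$

**Step 3: decay faster than every exponential.** Suppose that, for some $a_0>0$,

$$
e^{a\xi+bt}X\in L^2(\mathbb R^2)\qquad\text{for all }a<a_0,\ |b|<\delta_1 .\tag{A5}
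$$

Step 2 gives this for $a_0=\delta_1$. We show that $a_0$ can be replaced by $a_0+\delta_1$. By (A3) and (A4), the improved statement already holds for $\mathcal DX$.

Let $\hat X(\Omega,k)=\iint e^{i\Omega t-ikx}X\,dt\,dx$. It is holomorphic in the convex tube

$$
T(a_0)=\{(\Omega,k)\in\mathbb C^2:\ \operatorname{Im}k<a_0,\ \ |c\operatorname{Im}k-\operatorname{Im}\Omega|<\delta_1\},
$$

and $\widehat{\mathcal DX}$ is holomorphic in $T(a_0+\delta_1)$. In the smaller tube,

$$
\Lambda\hat X=\Gamma,\qquad\text{where}\quad\Lambda=\Omega^2-k^2-m^2,\quad\Gamma=i(\Omega+H(k))\,\widehat{\mathcal DX}.
$$

The zeros of $\Lambda$ are the points $m(\cosh z,\sinh z)$, $z\in\mathbb C$. Their imaginary parts are

$$
m\sin(\operatorname{Im}z)\,(\sinh\operatorname{Re}z,\ \cosh\operatorname{Re}z).
$$

Take a zero in the larger tube and move $\operatorname{Im}z$ to the nearest multiple of $\pi$. The imaginary part shrinks along a segment to the origin. The path therefore stays in the larger tube and ends in the smaller one. Near its end, $\Gamma(m\cosh z,m\sinh z)$ vanishes identically. By analytic continuation in $z$, it vanishes along the whole path.

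So $\Gamma$ vanishes at every zero of $\Lambda$ in the larger tube. Since $\nabla\Lambda\ne0$ at these zeros, $\hat X=\Gamma/\Lambda$ extends holomorphically to $T(a_0+\delta_1)$.

To bound the extension, keep the imaginary parts in a compact subset of the base of this tube, and fix a small $\rho>0$. Factor $\Lambda=(\Omega-\Omega_0)(\Omega+\Omega_0)$, choosing the sign of $\Omega_0$ so that $|\Omega+\Omega_0|\ge\max(|\Omega|,|\Omega_0|)$. For large $|\Omega|+|k|$ and $|\Omega'-\Omega|=\rho$, it follows that

$$
|(\Omega'-\Omega_0)\hat X(\Omega',k)|\le C|\widehat{\mathcal DX}(\Omega',k)| .
$$

For holomorphic $f$ and any $z_0$, the mean of $|(z-z_0)f(z)|$ over $|z|=\rho$ is at least $\rho|f(0)|$. Indeed, $|z-z_0|=|\rho-\bar z_0z/\rho|$ on that circle. Hence, for large $|\Omega|+|k|$,

$$
|\hat X(\Omega,k)|\le\frac C\rho\int_0^{2\pi}|\widehat{\mathcal DX}(\Omega+\rho e^{i\varphi},k)|\,d\varphi .
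$$

On the remaining bounded set, $\hat X$ is bounded by continuity. By the Minkowski inequality and Plancherel's theorem, the $L^2$ norms of $\hat X$ on the planes of constant imaginary part are locally bounded.

The Paley–Wiener theorem for tubes [17] states that such a holomorphic function is the Fourier–Laplace transform of a function that is square integrable against each corresponding exponential weight. This is (A5) with $a_0+\delta_1$. By induction, $e^{a\xi}X\in L^2$ for every $a$.

**Step 4: vanishing.** Let $f=e^{a\xi}X$ with $a>0$. Then $e^{a\xi}\mathcal DX=[\mathcal D-a(\sigma_1-c)]f$. Apart from the mass term, the symbol of this operator is a normal matrix whose eigenvalues have real parts $a(c\pm1)$. Plancherel's theorem, (A3) and (A4) give

$$
\big(a(1-|c|)-m\big)\|f\|\le\|e^{a\xi}\mathcal DX\|\le C\|f\|+Ce^a,
$$

with $C$ independent of $a$. Thus $\|e^{a(\xi-1)}X\|$ stays bounded as $a\to\infty$. It follows that $X=0$ for $\xi>1$, and so $Z=0$ for $\xi\ge1$. ∎
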